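\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ucr}{\operatorname{cr}}
\newcommand{\pcr}{\widetilde{\operatorname{cr}}}
\newcommand{\rcr}{\overline{\operatorname{cr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ee}{\mathcal{E}}

\title{\bf Optimal separations of the ordinary, pseudolinear\\ and rectilinear crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing number, the pseudolinear crossing number and the rectilinear crossing number of a graph satisfy $\ucr(G)\le\pcr(G)\le\rcr(G)$. We determine, up to a constant factor, how large each of the two gaps can be. Every graph with $m$ edges and crossing number $k$ has a rectilinear drawing with $O(m\sqrt k)$ crossings. Conversely, for all $k$ between an absolute constant and $m^2$, there are graphs with $O(m)$ edges, $\ucr\le k$ and $\pcr\ge m\sqrt k$, and there are $3$-connected graphs with $O(m)$ edges, $\pcr\le k$ and $\rcr\ge m\sqrt k$. This gives the optimal form of the two separation theorems of Hern\'andez-V\'elez, Lea\~nos and Salazar, and disproves their conjecture on $3$-connected graphs.
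\end{abstract}

\section{Introduction}

Prompted by questions in Schaefer's survey~\cite{survey}, Hern\'andez-V\'elez, Lea\~nos and Salazar~\cite{HLS} separated the pseudolinear crossing number from both the ordinary and the rectilinear crossing numbers. In this paper we find the largest possible size of both separations.

An {\em arrangement of pseudolines} is a family of non-separating simple closed curves in the projective plane, any two of which meet exactly once. View the plane as the interior of a disk whose antipodal boundary points are identified. A drawing of a graph is {\em pseudolinear} if its edges lie on distinct members of such an arrangement, and {\em rectilinear} if its edges are straight segments. The least number of pairwise edge crossings in an arbitrary, a pseudolinear, and a rectilinear drawing of $G$ is denoted by $\ucr(G)$, $\pcr(G)$, and $\rcr(G)$, respectively. Thus $\ucr(G)\le\pcr(G)\le\rcr(G)$.

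Let $G$ have $n$ vertices, $m$ edges, maximum degree $\Delta$ and crossing number $k$. Deleting $k$ edges, applying F\'ary's theorem~\cite{fary}, and putting the edges back shows that $\rcr(G)\le mk$. Bienstock and Dean~\cite{BD} proved that $\rcr(G)=O(\Delta k^2)$, and Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o~\cite{SSSV} proved that $\rcr(G)=O((k+\sum_v\deg(v)^2)\log n)$. Our first result involves neither the degrees nor a logarithm.

\begin{thm}\label{thm:upper}
There is a constant $C$ such that every graph $G$ with $m$ edges satisfies
\[
\rcr(G)\le C\,m\sqrt{\ucr(G)}.
\]
\end{thm}

According to~\cite{BD}, $\rcr(G)=\ucr(G)$ when $\ucr(G)\le3$, whereas $\rcr$ is unbounded on graphs with crossing number $4$. It is shown in~\cite{HLS} that $\pcr$ is also unbounded on these graphs. We show that from $4$ onwards the gap between $\ucr$ and $\pcr$ can be as large as Theorem~\ref{thm:upper} permits.

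\begin{thm}\label{thm:first}
There is a constant $C$ such that, for all integers $k\ge4$ and $m\ge\sqrt k$, some graph $G$ with at most $Cm$ edges has $\ucr(G)\le k$ and $\pcr(G)\ge m\sqrt k$.
\end{thm}

Nothing is lost by assuming $m\ge\sqrt k$, since a rectilinear drawing with $m$ edges has fewer than $m^2$ crossings.

The separation of $\rcr$ from $\pcr$ in~\cite{HLS} has ratio about $145/144$, and Schaefer's question of whether $\rcr$ is bounded by a function of $\pcr$ is left open there. It turns out that this second gap can also exhaust the bound of Theorem~\ref{thm:upper} by itself.

\begin{thm}\label{thm:second}
There are constants $C$ and $k_0$ such that, for all integers $k\ge k_0$ and $m\ge\sqrt k$, some $3$-connected graph $G$ with at most $Cm$ edges has $\pcr(G)\le k$ and $\rcr(G)\ge m\sqrt k$.
\end{thm}

It is conjectured in~\cite{HLS} that $\rcr$ is bounded by a function of $\ucr$ on $3$-connected graphs. The case $k=k_0$ of Theorem~\ref{thm:second} disproves this, even with $\pcr$ in place of $\ucr$.

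Sections~\ref{sec:upper}, \ref{sec:first} and~\ref{sec:second} contain the proofs of the three theorems, in this order. We close in Section~\ref{sec:end} with two questions that remain.

\subsection{Conventions and standard tools}

Graphs are simple. We write $B(z,r)$ for the closed disk with center $z$ and radius $r$. ``Powers of two'' include negative powers.

We use Koebe's theorem~\cite{koebe}: the vertices of a simple planar graph can be represented by closed disks with disjoint interiors, so that adjacent vertices get tangent disks. We also use Whitney's theorem that a subdivision of a $3$-connected planar graph has a unique embedding in the sphere.

\section{Bounding $\rcr$ in terms of $\ucr$: proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We place the vertices near the centers of a circle packing of an optimal drawing. A length--area estimate, of the kind used in the geometric proof of the planar separator theorem~\cite{MTTV}, shows that a given edge $g$ can be crossed by only $O(\sqrt k)$ edges at each larger scale. The difficulty is that the number of scales is unbounded. We therefore distort the plane slightly, so that at most scales these edges are pushed away from $g$.

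The drawing is defined in Section~\ref{sub:drawing} and analyzed in Sections~\ref{sub:near}--\ref{sub:loose}. Throughout, $\eps>0$ is a sufficiently small absolute constant. Constants implicit in $O(\cdot)$ do not depend on $\eps$; those in $O_\eps(\cdot)$ may.

\subsection{A random rectilinear drawing}\label{sub:drawing}

By F\'ary's theorem we may assume that $k:=\ucr(G)\ge1$. Take a crossing-minimal drawing in which any two edges share at most one point and no three cross at the same point. Turning the crossings into vertices gives a simple plane graph. Let $D_x=B(z_x,r_x)$ be the disks given by Koebe's theorem. They are of two kinds, {\em vertex disks} and {\em crossing disks}. We order the vertex disks by radius, breaking ties arbitrarily, and ``larger'' refers to this order.

Let $M$ be the set of tangency points that correspond to pieces of crossed edges, and let $\kappa=|M|\le4k$. For a crossed edge $e$, joining its tangency points in order gives a polygonal path $\pi_e$ between the disks of its ends. Each link of $\pi_e$ is a chord of a crossing disk, each crossing disk contains two links, and each point of $M$ is a corner or an end of exactly one $\pi_e$.

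The {\em head} of an edge $e$ is the end with the larger disk, and the other end is its {\em foot}. The {\em gap} $\gamma(e)$ is the distance between these two disks. If $\gamma(e)>0$, then $e$ is crossed and $\pi_e$ has length at least $\gamma(e)$. If $v$ is the foot, the {\em size} of $e$ is $s(e)=r_v+\gamma(e)$, which is the distance from $z_v$ to the disk of the head.

For $c\in M$ and $t>0$, take the largest vertex disk that meets $B(c,t)$, and let $\nu_c(t)$ be the unit vector pointing from its center to $c$. Put $\nu_c(t)=0$ if there is no such disk. Define
\[
F_c(t)=\int_0^t\frac1\sigma\int_\sigma^{2\sigma}\nu_c(\tau)\,d\tau\,d\sigma .
\]
Then $|F_c'|\le1$, and $F_c'$ is locally Lipschitz with $|F_c''(t)|\le4/t$ almost everywhere. The functions
\[
F(z)=\frac1\kappa\sum_{c\in M}F_c(|z-c|)\in\real^2,
\qquad
h(z)=\frac1\kappa\sum_{c\in M}|z-c|\in\real
\]
are $1$-Lipschitz.

Choose, independently and uniformly, a vector $\xi\in B(0,1/2)$ and a point $p_v\in B(z_v,\eps r_v)$ for each vertex $v$. Let
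\[
\Phi(z)=z+\eps F(z)+\eps h(z)\xi ,
\]
place $v$ at $q_v=\Phi(p_v)$, and draw the edges straight. Since $\Phi$ differs from the identity by a $2\eps$-Lipschitz map, it is a homeomorphism with a $2$-Lipschitz inverse. The points $q_v$ are almost surely in general position. For distinct vertices $v,v'$ we have $r_v+r_{v'}\le|z_v-z_{v'}|$, and hence
\begin{equation}\label{eq:close}
q_v-q_{v'}=z_v-z_{v'}+O(\eps|z_v-z_{v'}|).
\end{equation}

From now on, crossings are those of this drawing. Theorem~\ref{thm:upper} follows by summing the next statement over all edges.

\begin{prop}\label{pro:edge}
For every edge $g$, the expected number of edges $e$ that cross $g$ and satisfy $s(e)\ge s(g)$ is $O_\eps(\sqrt k)$.
\end{prop}

\subsection{The edges near a fixed edge}\label{sub:near}

Fix $g$, with foot $w$ and head $u$. Put
\[
y=z_w,\qquad \rho=s(g),\qquad R=|y-z_u|=\rho+r_u,\qquad \nu=(y-z_u)/R,
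\]
and $N(t)=|M\cap B(y,t)|$. Note that $r_x\le|z_x-y|$ for every $x\ne w$.

Suppose that $B(z,r)$, with $r\ge0$, misses the interior of $D_u$. Squaring the inequality $|z-z_u|\ge R+r-\rho$ gives
\begin{equation}\label{eq:height}
\nu\cdot(z-y)\ \ge\ r-\rho-\frac{|z-y|^2-(r-\rho)^2}{2R}.
\end{equation}

Let $\ee$ be the set of edges $e$ that share no end with $g$, satisfy $s(e)\ge\rho$, and have a foot $v$ with $|z_v-y|\le15s(e)$. This set is not random.

\begin{lem}\label{lem:local}
If $e$ crosses $g$ and $s(e)\ge\rho$, then $e\in\ee$.
\end{lem}

\begin{proof}
Let $f$ be any edge, with foot $v$ and head $v'$, and suppose that $\Phi(x)=(1-\lambda)q_v+\lambda q_{v'}$ with $0\le\lambda\le1$. Put $z=(1-\lambda)z_v+\lambda z_{v'}$ and $\tau=|z-z_v|$. By~\eqref{eq:close} and the Lipschitz bounds,
\[
|x-z|=O(\eps(\tau+r_v))\le(\tau+s(f))/10 .
\]
If $\tau\le2s(f)$, then $|x-z_v|\le3s(f)$. Otherwise $z$ lies in $D_{v'}$ at depth $\tau-s(f)\ge\tau/2$, and so $x$ lies in the interior of $D_{v'}$ at depth at least $|x-z_v|/4$.

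Apply this to $e$ and to $g$, with $\Phi(x)$ their crossing. Their heads differ, so the second alternative does not hold for both. Thus the center of one foot is within $3s(e)$ of $x$. This center is outside the disk of the other edge's head. Under either alternative, it follows that the center of the other foot is within $12s(e)$ of $x$.
\end{proof}

An edge $e\in\ee$ is {\em active at} $t>0$ if $\gamma(e)\ge t/100$ and some end $x$ of $e$ has $|z_x-y|\le t$. Let $d$ be the maximum of $\rho$ and the distance from $y$ to the nearest vertex disk larger than $D_u$. If there is no such disk, put $d=\infty$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(a)] The number of edges active at $t$ is $O(\sqrt{N(3t)})$, and so it is $O(\sqrt k)$.
\item[(b)] If $\rho\le R/2$ and $d\le t\le R$, this number is $O\bigl(\sqrt{k\,(d/t+t/R)}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each active edge $e$, one end of $\pi_e$ lies in $B(y,2t)$. Follow $\pi_e$ from there for length $t/100$. The resulting paths stay in $B(y,3t)$. Altogether they have at most $N(3t)$ straight pieces, because different pieces start at different points of $M$.

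A piece in a crossing disk $D_x$ has length at most $2\min(r_x,t)$, and $D_x\cap B(y,5t)$ then contains a disk of radius $\min(r_x,t)$. Let $S$ be the area of the part of $B(y,5t)$ covered by crossing disks. The squared lengths of the pieces sum to $O(S)$. By the Cauchy--Schwarz inequality, there are $O(\sqrt{N(3t)S}/t)$ active edges. This proves (a).

For (b), let $D_{u'}$ be a vertex disk larger than $D_u$ and within distance $d$ of $y$. Put $R'=|y-z_{u'}|\ge R/2$ and $\nu'=(y-z_{u'})/R'$. We have
\[
|z_u-z_{u'}|^2=(R+R')^2-RR'|\nu+\nu'|^2
\]
and $|z_u-z_{u'}|^2\ge(r_u+r_{u'})^2\ge(R+R')^2-4d(R+R')$. Hence $|\nu+\nu'|^2\le12d/R$.

Let $z\in B(y,5t)$ lie in a crossing disk. By~\eqref{eq:height} with $r=0$, and its analogue for $u'$, both $\nu\cdot(z-y)$ and $\nu'\cdot(z-y)$ are at least $-O(d+t^2/R)$. Their sum is $O(t\sqrt{d/R})=O(d+t^2/R)$. So all such $z$ lie in a strip of width $O(d+t^2/R)$, and $S=O(td+t^3/R)$.
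\end{proof}

Call $e\in\ee$ {\em tight} if $\gamma(e)$ is at most the radius of the disk of its head, and {\em loose} otherwise. By Lemma~\ref{lem:local}, Proposition~\ref{pro:edge} follows from Lemmas~\ref{lem:tight} and~\ref{lem:loose} below.

\subsection{Tight edges}

\begin{lem}\label{lem:tight}
The expected number of tight edges that cross $g$ is $O_\eps(\sqrt k)$.
\end{lem}

\begin{proof}
To a tight edge $e$, with foot $v$ and head $v'$, assign the power of two $t$ with
\[
t/2<\max(|z_v-y|,\rho)\le t .
\]
Then $s(e)>t/30$. If $e$ is not active at $t$, then the disks of both its ends have radius at least $t/50$ and meet $B(y,3t)$. There are $O(1)$ such disks. So, by Lemma~\ref{lem:count}(a), each $t$ is assigned to $O(\sqrt k)$ edges. We may therefore disregard the $O_\eps(1)$ values of $t$ with $\rho\le t\le\eps^{-2}\rho$ or $\eps^2R\le t\le\eps^{-2}R$. For the remaining values, $|z_v-y|>t/2$.

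Suppose that $t>\eps^{-2}R$, and fix all random choices except $p_{v'}$. The edge $g$ lies in $B(q_w,2R)$, and $|z_v-z_{v'}|\le3r_{v'}$. So $e$ can cross $g$ only if $q_{v'}$ lies in a fixed sector with apex $q_v$, angle $O(R/t)$ and radius $O(r_{v'})$. The density of $q_{v'}$ is $O_\eps(r_{v'}^{-2})$, so this has probability $O_\eps(R/t)$. The sum over $t$ is geometric, and these edges contribute $O_\eps(\sqrt k)$.

Now suppose that $\eps^{-2}\rho<t<\eps^2R$. If $s(e)\ge\eps R$, then $e$ is active at $\eps R$, because $r_v\le t$. There are $O(\sqrt k)$ such edges in total. We finish by showing that $e$ cannot cross $g$ if $s(e)<\eps R$.

By~\eqref{eq:height}, $\nu\cdot(z_v-y)\ge-O(\eps)|z_v-y|$. Put $\ell=|z_{v'}-y|$ and $r=r_{v'}$. Then $\ell-r\le16s(e)\le32r$ and $\rho=O(\eps^2r)$. Since $\ell^2-(r-\rho)^2\le2\ell(\ell-r+\rho)$, inequality~\eqref{eq:height} gives
\[
\nu\cdot(z_{v'}-y)\ge r-\rho-17\eps\ell\ge\ell/40 .
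\]
Let $e_1,e_2,e_3$ be the unit vectors pointing from $q_w$ to $q_v,q_{v'},q_u$. By~\eqref{eq:close},
\[
\nu\cdot e_1\ge-O(\eps),\qquad\nu\cdot e_2\ge1/50,\qquad\nu\cdot e_3\le-1/2 .
\]
A crossing would give $e_3=\lambda_1e_1+\lambda_2e_2$ with $\lambda_1,\lambda_2\ge0$. Then $\lambda_1\le1+\lambda_2$, and so $\nu\cdot e_3\ge-O(\eps)(1+\lambda_2)+\lambda_2/50\ge-O(\eps)$, a contradiction.
\end{proof}

\subsection{Loose edges}\label{sub:loose}

This is where $F$ and $h$ are used. The term with $h$ deals with scales above $R$, and the term with $F$ deals with scales between $\rho$ and $R$.

\begin{lem}\label{lem:loose}
The expected number of loose edges that cross $g$ is $O_\eps(\sqrt k)$.
\end{lem}

\begin{proof}
We first discard the edges that are active near a scale where something changes. For $i\ge0$, let $t_i$ be the least $t$ with $N(t)\ge(1+\eps^2)^i$, or $\infty$ if there is none. The {\em critical radii} are $\rho$, $R$, $d$ and the $t_i$. Put $\theta(t)=N(3t)/\kappa$. The {\em window} of a power of two $t$ with $\theta(t)>0$ is the interval
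\[
\bigl[\,\eps^2\theta(t)\,t,\ \ t/(\eps^2\theta(t))\,\bigr].
\]
Call $t$ {\em noisy} if its window contains a critical radius.

Suppose that $t_i\le3t<t_{i+1}$, and put $\theta_i=(1+\eps^2)^i/\kappa\le1$. Then $\theta_i\le\theta(t)\le2\theta_i$. The window of $t$ contains $3t$, so if $t$ is noisy, its window contains one of $\rho,R,d,t_i,t_{i+1}$. Thus each $i$ accounts for $O_\eps(\log(2/\theta_i))$ noisy values. By Lemma~\ref{lem:count}(a), the number of edges active at some noisy value is
\[
O_\eps\Bigl(\sum_{i:\ \theta_i\le1}\sqrt{\kappa\theta_i}\,\log(2/\theta_i)\Bigr)=O_\eps(\sqrt k).
\]

Let $e=vv'$ be one of the other loose edges, and put
\[
\delta=\min(|z_v-y|,|z_{v'}-y|),\qquad \delta'=\max(|z_v-y|,|z_{v'}-y|,\rho).
\]
As $e$ is loose, $s(e)\le2\gamma(e)$ and $|z_v-z_{v'}|\le3\gamma(e)$. Hence $\delta'\le33\gamma(e)$. Let $t$ and $t'$ be the least powers of two with $t\ge\delta$ and $t'\ge\delta'$. Then $e$ is active at every power of two from $t$ to $t'$. So these values all have windows, and none is noisy. Consecutive windows overlap. Writing $\theta=\theta(t)$, we conclude that there is no critical radius in $[a,b]$, where
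\[
a=\eps^2\theta t,\qquad b=t'/(\eps^2\theta(t')).
\]
As no $t_i$ lies in $[a,b]$, we have $N(a)\le\kappa\theta\le\kappa\theta(t')\le N(b)\le(1+\eps^2)N(a)$. Also $\rho\le t'\le b$. Therefore
\begin{equation}\label{eq:ab}
\rho<a\le2\eps^2\theta\delta,\qquad b\ge\delta'/(2\eps^2\theta).
\end{equation}

We next expand $\Phi$ at the ends of $e$. Let $x\in\{v,v'\}$, and put $\ell_x=|p_x-y|\in[\delta/2,2\delta']$. Let $H_c$ denote either $F_c$ or the identity function, and consider the difference $H_c(|p_x-c|)-H_c(|p_w-c|)$. Note that $|p_w-y|\le\rho<a$.
\begin{itemize}
\item For the $\kappa\theta(1+O(\eps^2))$ points $c\in M$ with $|c-y|\le a$, it equals $H_c(\ell_x)+O(a)$.
\item For the at most $\eps^2\kappa\theta$ points with $a<|c-y|\le b$, it is $O(\ell_x)$.
\item For $|c-y|>b$, Taylor's formula at $y$ shows that it is a linear function of $p_x-y$, of norm at most $1$ and independent of $x$, plus $O(a+\ell_x^2/b)$.
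\end{itemize}
By~\eqref{eq:ab}, both $a$ and $\ell_x^2/b$ are $O(\eps^2\theta\ell_x)$. Write $q_x-q_w=A_x+\alpha_x\xi$, where
\[
A_x=p_x-p_w+\eps(F(p_x)-F(p_w)),\qquad\alpha_x=\eps(h(p_x)-h(p_w))
\]
do not depend on $\xi$. Averaging over $c$, we obtain
\begin{equation}\label{eq:expand}
\begin{aligned}
A_x&=(I+\eps L_F)(p_x-y)+\eps\theta\ell_x\,(\beta_x+O(\eps)),\\
\alpha_x&=\eps L_h(p_x-y)+\eps\theta\ell_x\,(1+O(\eps)).
\end{aligned}
\end{equation}
Here $L_F$ and $L_h$ are linear maps of norm at most $1$, the same for both ends, and $\beta_x$ is the average of $F_c(\ell_x)/\ell_x$ over $c\in M\cap B(y,a)$. In particular $|\beta_x|\le1$.

Since neither $R$ nor $d$ lies in $[a,b]$, there are three cases.

\medskip
\noindent{\em Case 1: $R<a$.} Fix all the points $p_x$, so that only $\xi$ is random. Consider the linear functional
\[
\varphi(A,\alpha)=\alpha-\eps L_h(I+\eps L_F)^{-1}A
\]
on $\real^2\times\real$. By~\eqref{eq:expand}, $\varphi(A_x,\alpha_x)=\eps\theta\ell_x(1+O(\eps))$. So $\varphi\ge\eps\theta\delta/4$ on the whole segment $\Sigma$ from $(A_v,\alpha_v)$ to $(A_{v'},\alpha_{v'})$.

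If $e$ crosses $g$, then some $(A,\alpha)\in\Sigma$ has $|A+\alpha\xi|\le2R$. Now $|A|\le2R+|\alpha|$ and $R<2\eps^2\theta\delta$, so the bound on $\varphi$ forces $|\alpha|\ge\eps\theta\delta/8$. Thus $\xi$ is within $O_\eps(R/(\theta t))$ of $-A/\alpha$. Since $\Sigma$ lies in a plane through the origin, all the points $-A/\alpha$ lie on one fixed line. Hence $e$ crosses $g$ with probability $O_\eps(R/(\theta t))$.

Each $t$ arises from $O(\sqrt k)$ edges. The quantity $t\,\theta(t)$ exceeds $R$ in this case, and it at least doubles when $t$ doubles. So the total contribution is $O_\eps(\sqrt k)$.

\medskip
\noindent{\em Case 2: $R>b$ and $d<a$.} Here $\rho\le R/2$, $d\le t\le R$, and $e$ is active at $t$. Summing Lemma~\ref{lem:count}(b) over the powers of two in $[d,R]$ shows that there are only $O(\sqrt k)$ such edges.

\medskip
\noindent{\em Case 3: $R>b$ and $d>b$.} We show that $e$ does not cross $g$. Let $c\in M\cap B(y,a)$ and $2a\le\tau\le b/2$. The largest vertex disk meeting $B(c,\tau)$ is $D_u$, so $\nu_c(\tau)=\nu+O(a/R)$. As $\ell_x\le b/4$, it follows that $F_c(\ell_x)=\ell_x\nu+O(a)$, and so $\beta_x=\nu+O(\eps)$. With $L=I+\eps L_F+\eps\xi L_h=I+O(\eps)$, equation~\eqref{eq:expand} gives
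\[
\nu\cdot L^{-1}(q_x-q_w)=\nu\cdot(p_x-y)+\eps\theta\ell_x\,(1+\nu\cdot\xi+O(\eps)).
\]
By~\eqref{eq:height} and~\eqref{eq:ab},
\[
\nu\cdot(p_x-y)\ge\nu\cdot(z_x-y)-r_x\ge-\rho-\frac{|z_x-y|^2}{2R}\ge-O(\eps^2\theta\ell_x).
\]
Since $|\xi|\le1/2$, the affine function $q\mapsto\nu\cdot L^{-1}(q-q_w)$ is positive at both ends of $e$. It vanishes at $q_w$, and by~\eqref{eq:close} it equals $-R(1+O(\eps))$ at $q_u$. So $e$ and $g$ are disjoint.
\end{proof}

This completes the proof of Proposition~\ref{pro:edge}, and with it the proof of Theorem~\ref{thm:upper}.

\section{The gap between $\ucr$ and $\pcr$: proof of Theorem~\ref{thm:first}}\label{sec:first}

As in~\cite{BD,HLS}, we protect an edge from crossings by replacing it with many $2$-paths. To gain the factor $\sqrt k$ we must also multiply the crossed edges, while keeping the graph small. This weakens the requirement that these edges be straight. Section~\ref{sub:templates} makes the weakening precise, and Section~\ref{sub:clam} gives an obstruction that survives it.

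\subsection{Templates and their blow-ups}\label{sub:templates}

A {\em template} is a graph $T$ whose edges are {\em heavy} or {\em light}, each light edge $x\to y$ being directed from its {\em root} $x$ to its {\em tip} $y$. Following~\cite{HLS}, a drawing is {\em clean} if its heavy edges are uncrossed.

A {\em slack} drawing is a clean drawing in which each light edge is a simple arc, made of a {\em shaft} that starts at the root, followed by a closed arc that contains no crossing. It is {\em slack pseudolinear} if the shafts lie on distinct members of an arrangement of pseudolines, and {\em slack rectilinear} if they lie on distinct straight lines. In both cases two shafts meet at most once.

Let $w$ and $W$ be positive integers with $w\mid W$. The graph $T(w,W)$ is obtained as follows. Replace each heavy edge by $W$ internally disjoint $2$-paths. Replace each light edge $x\to y$ by new vertices $y_1,\dots,y_w$, the edges $xy_i$, and $W/w$ internally disjoint $2$-paths from each $y_i$ to $y$. This graph has at most $3W|E(T)|$ edges.

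\begin{prop}\label{pro:blow}
If $T$ has no slack pseudolinear drawing, then $\pcr(T(w,W))\ge wW$. If $T$ has no slack rectilinear drawing, then $\rcr(T(w,W))\ge wW$.
\end{prop}

\begin{proof}
Take a pseudolinear or rectilinear drawing of $T(w,W)$ with fewer than $wW$ crossings. Each edge of $T$ is represented by $W$ paths. Choose one of them uniformly, independently for each edge of $T$. An edge of the form $xy_i$ is chosen with probability $1/w$, and any other edge with probability $1/W$.

Consider the crossings between edges that come from different edges of $T$ and are not both of the form $xy_i$. Each survives with probability at most $1/(wW)$, so for some choice none survives. In a chosen path $xy_izy$, the edges $xy_i$ and $zy$ may still cross. If they do, delete the loop between the two passages through the crossing. The result is a slack drawing of $T$ of the same kind, whose shafts are initial parts of the chosen edges $xy_i$.
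\end{proof}

\subsection{The first template}\label{sub:clam}

A {\em clam} consists of two disjoint $2$-paths, with middle vertices $a$ and $b$, that cross at exactly two points $x,x'$, so that $axbx'$ is a simple closed curve with the four ends of the paths in its bounded region. A clam is not pseudolinear~\cite[Section~3]{HLS}. It is the $W$-configuration of Thomassen~\cite{thomassen}; see~\cite{ABR} for all obstructions of this type.

Our template $T_1$ is a variant of the graph in~\cite[Section~3]{HLS}. For $j=1,2$, let $H_j$ consist of a hexagon $a\,p_j\,q_j\,b\,q_j'\,p_j'$ and one more vertex, adjacent to $p_j,q_j,p_j',q_j'$. The graphs $H_1$ and $H_2$ share only $a$ and $b$, and their edges are heavy. The light edges are $a\to q_j$, $a\to q_j'$, $b\to p_j$ and $b\to p_j'$, for $j=1,2$.

\begin{prop}\label{pro:T1}
The template $T_1$ has no slack pseudolinear drawing.
\end{prop}

\begin{proof}
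Suppose that it has one, and regard it as lying in the sphere. Each $H_j$ is a subdivided wheel, and its only face incident with both $a$ and $b$ is bounded by the hexagon. Since $H_j-\{a,b\}$ is connected, each $H_j$ lies in the hexagonal face of the other. So there are two faces between $H_1$ and $H_2$, each bounded by one half of each hexagon.

Up to primes, such a face has boundary $a\,p_1q_1\,b\,q_2p_2$. It contains $a\to q_j$ and $b\to p_j$ for $j=1,2$, as no other face is incident with both ends of any of these edges. The ends of $a\to q_j$ and $b\to p_j$ alternate, so their shafts cross at a point $x_j$. Any other two of the four edges share a root or have non-alternating ends. Since shafts meet at most once, they do not cross.

Thus the paths $ax_1b$ and $ax_2b$ along the shafts cut off disjoint parts of the face. The $j$th part borders $H_j$ and contains the continuations of the two edges beyond $x_j$.

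Doing this in both faces, we obtain simple closed curves $ax_jbx_j'$, for $j=1,2$, that bound disjoint open disks. Each disk contains the four corresponding continuations. One of the disks avoids the point at infinity, and its four shafts form a clam, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Drawing $H_1$ and $H_2$ side by side gives a clean drawing of $T_1$ with four crossings. Following its edges closely shows that $\ucr(T_1(w,W))\le4w^2$. Take $w=\lfloor\sqrt k/2\rfloor\ge\sqrt k/4$, and let $W$ be a multiple of $w$ between $4m$ and $5m$. Then $G=T_1(w,W)$ has $O(m)$ edges and $\ucr(G)\le k$. By Propositions~\ref{pro:blow} and~\ref{pro:T1}, $\pcr(G)\ge wW\ge m\sqrt k$.
\end{proof}

\section{The gap between $\pcr$ and $\rcr$: proof of Theorem~\ref{thm:second}}\label{sec:second}

We now need a template that has a clean pseudolinear drawing but no slack rectilinear drawing. We find a suitable point configuration in Section~\ref{sub:moulton}, encode it by a template in Section~\ref{sub:T2}, and exclude slack rectilinear drawings in Section~\ref{sub:noslack}. The theorem is deduced in Section~\ref{sub:finish}.

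\subsection{A configuration in a Moulton plane}\label{sub:moulton}

We use a plane of the type introduced by Moulton~\cite{moulton}. Let $\mu$ be an increasing homeomorphism of $\real$ that is the identity outside a bounded interval. The {\em $\mu$-lines} are the vertical lines and the curves
\[
y=\alpha x+\beta\quad(x\le0),\qquad y=\mu(\alpha)x+\beta\quad(x\ge0).
\]
They are straight except on the {\em axis} $x=0$. Any two points are joined by a unique $\mu$-segment, which depends continuously on them. Through a point off a $\mu$-line there is a parallel $\mu$-line, and non-parallel $\mu$-lines cross exactly once. Consequently, a drawing by $\mu$-segments is pseudolinear after an arbitrarily small perturbation of its vertices.

A {\em diagonal} of a convex polygon joins two non-consecutive vertices. We identify each of its sides by the vertices that lie on that side. The next lemma is a form of the non-Pappus construction behind Ringel's arrangement~\cite{ringel}.

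\begin{lem}\label{lem:config}
For some $\mu$ there are a $\mu$-convex polygon $v_1\cdots v_{12}$ and six points inside it, all in general position and off the axis, with the following property. No Euclidean convex polygon $\bar v_1\cdots\bar v_{12}$ contains six corresponding points that lie strictly on the corresponding sides of all diagonals.
\end{lem}

\begin{proof}
For a point with positive barycentric coordinates $(b_1,b_2,b_3)$ in a Euclidean triangle $A_1A_2A_3$, put $\lambda_j=\log(b_{j+1}/b_{j+2})$, with indices modulo $3$. Then $\lambda_1+\lambda_2+\lambda_3=0$, and the level sets of $\lambda_j$ lie on lines through $A_j$.

Take the six points for which $(\lambda_1,\lambda_2,\lambda_3)$ is a permutation of $(-1,0,1)$, and call them even or odd according to the permutation. An even point and an odd point agree in exactly one coordinate $j$, and we call them a {\em $j$-pair}. For each $j$, the $j$-pairs match the even points with the odd points. We keep these labels when the points are moved.

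Say that a $j$-pair is {\em good} if some line through $A_j$ strictly separates its even point and $A_{j+2}$ from its odd point and $A_{j+1}$. Then $\lambda_j$ is smaller at the even point. No six points inside a Euclidean triangle make all nine pairs good, since the nine inequalities would add up to $0<0$.

With $\mu$-lines, however, all nine pairs can be good. Initially the pairs span nine lines with distinct directions. Choose coordinates so that none is vertical and the axis separates the points of one $1$-pair. Take $\mu$ close to the identity, moving the slope of this pair and fixing the other eight slopes. Moving that slope up or down, as appropriate, makes this pair good, while every other $j$-pair stays $\mu$-collinear with $A_j$.

If a point belongs to a good pair, then an arbitrarily small move of it makes all three of its pairs good. Indeed, we need only choose its side of at most two $\mu$-lines that cross at it. The nine pairs form a connected graph, so repeating this makes them all good.

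For each $j$-pair take a $\mu$-line through $A_j$ that witnesses goodness, and mark its second intersection with the circumcircle of $A_1A_2A_3$. The original nine lines meet this circle in nine distinct further points. So, if all changes were small, the marked points and $A_1,A_2,A_3$ are the vertices of a $\mu$-convex $12$-gon. A last small perturbation gives general position off the axis. In a Euclidean copy, the sides of the diagonals would put the six points inside the triangle and make all nine pairs good, which is impossible.
\end{proof}

\subsection{Construction of the second template}\label{sub:T2}

We construct the template $T_2$ together with a clean drawing by $\mu$-segments. Take the configuration of Lemma~\ref{lem:config}, call $v_1,\dots,v_{12}$ the {\em terminals}, and read indices modulo $12$. For each $i$, add a generic point $o_i$ inside the $\mu$-triangle $v_{i-1}v_iv_{i+1}$. Let $\mathcal O$ consist of these twelve points and the six points of the lemma. A triple of terminals is {\em remote from} $o\in\mathcal O$ if some diagonal has $o$ strictly on one side and the triple on the other closed side.

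\medskip
\noindent{\em Cycles.} For each $o\in\mathcal O$ we add a heavy cycle $B_o$, inscribed in a tiny circle around $o$. For each triple $\{a,b,c\}$ remote from $o$, the cycle has twelve consecutive vertices reserved for this triple. They are the tips of twelve light edges whose roots are, in order,
\[
a,b,c,\ a,b,c,\ a,b,c,\ a,b,c .
\]
To place these vertices, note that a parallel through $o$ to the separating diagonal has $a,b,c$ strictly on one side. So there is an open arc of unit vectors that make acute angles with all three $\mu$-segments from $o$ to $a,b,c$. Choose disjoint subarcs for the different triples, and put the twelve vertices in these directions from $o$. If the circles are small, each light edge meets their closed disks only at its tip.

\medskip
\noindent{\em Sides.} For each $i$, choose $s_i$ inside the polygon, very close to a generic point of the side $v_iv_{i+1}$. Inside the thin $\mu$-triangle $v_is_iv_{i+1}$, choose $t_i$ and $t_i'$ very close to interior points of $v_is_i$ and $s_iv_{i+1}$, respectively. Add the heavy paths $v_is_iv_{i+1}$ and $v_it_it_i'v_{i+1}$, the heavy edges $s_it_i$ and $s_it_i'$, and the light edges
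\[
v_i\to t_i',\qquad v_{i+1}\to t_i,\qquad v_{i+2}\to s_i .
\]
The first two light edges are the diagonals of the quadrilateral $v_it_it_i'v_{i+1}$. If the circles are small and the triangles are thin, the drawing so far is clean. Let $Z$ be the heavy cycle $v_1s_1v_2s_2\cdots v_{12}s_{12}$.

\medskip
\noindent{\em Doubling.} Add a distant vertical translate of everything constructed so far, with terminals $v_i^*$ and cycle $Z^*$. Vertical translations preserve $\mu$-lines. Outside the two polygons, draw without crossings a heavy cycle $Y$ through new vertices $u_1,\dots,u_{12}$, and heavy paths from each $u_i$ to $v_i$ and to $v^*_{-i}$. We use as many $\mu$-segments as needed.

\medskip
This is the template $T_2$. Each tip is incident with only one light edge, and we may assume that no tip lies on the axis.

\subsection{Excluding slack rectilinear drawings}\label{sub:noslack}

\begin{prop}\label{pro:T2}
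The template $T_2$ has no slack rectilinear drawing.
\end{prop}

\begin{proof}
Suppose that it has one. The cycles $Z,Y,Z^*$ and the paths joining them form a subdivision $K$ of the Cartesian product of a $12$-cycle and a $3$-vertex path. This product is planar and $3$-connected, so $Y$ separates $Z$ from $Z^*$. By symmetry, assume that $Z$ lies in the bounded region of $Y$. The faces of $K$ in this region are a face $\Omega$ bounded by $Z$, and twelve faces $Q_i$, where $Q_i$ is incident with $v_i,s_i,v_{i+1}$ and with no other terminal. Let $P$ be the convex hull of $v_1,\dots,v_{12}$ in this drawing.

\medskip
\noindent{\bf Claim 1.} $\Omega\subseteq P$.

\smallskip
\noindent{\em Proof.} The light edge $v_{i+2}\to s_i$ must lie in $\Omega$. The path $v_it_it_i'v_{i+1}$ lies in a face of $K$ incident with $s_i$. It cannot lie in $\Omega$, where it would cross that light edge. So it lies in $Q_i$, and together with $s_it_i$ and $s_it_i'$ it divides $Q_i$ into three triangular faces and one more face $Q_i'$.

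The edges $v_i\to t_i'$ and $v_{i+1}\to t_i$ can only lie in $Q_i'$, where their ends alternate. Thus their shafts cross at a point $x_i$. The path $v_ix_iv_{i+1}$ cuts off a part of $Q_i'$ that borders $t_i$ and $t_i'$, and both edges continue beyond $x_i$ into this part.

These twelve paths form a simple closed polygon $\Gamma$. The side of $\Gamma$ that contains $\Omega$ lies inside $Y$, so it is the bounded side. The shafts continue beyond each $x_i$ into this side. Hence no $x_i$ is an extreme point of the convex hull of $\Gamma$, and this hull is $P$. \hfill$\blacksquare$

\medskip
Each cycle $B_o$ is joined to at least three terminals. So it lies in $\Omega$, and so do its light edges, apart from their roots. Let $U_o\subseteq\Omega$ be the open disk that it bounds.

\medskip
\noindent{\bf Claim 2.} {\em If $a,b,c$ are extreme points of $P$ and form a triple remote from $o$, then $U_o$ misses the interior of the triangle $abc$.}

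\smallskip
\noindent{\em Proof.} Suppose that a point $z$ lies in both. The universal cover of the annulus $P\setminus U_o$ is a strip, on which the polar angle around $z$ is a continuous real function. Number the lifts of $a,b,c$ consecutively by the integers along one boundary line. In the same direction, number the lifts of the twelve tips reserved for this triple along the other.

Tip $j$ is joined by a lifted light edge to some root $f(j)$. We have $f(j+12)=f(j)+3$, and any three consecutive values of $f$ are distinct. Since $z$ is inside $abc$, the polar angles of two lifted roots differ by more than $\pi$ whenever their numbers differ by at least $2$.

We show that
\begin{equation}\label{eq:back}
f(j')\ge f(j)-1\qquad\text{whenever } j<j'.
\end{equation}
If this fails, the two lifted edges have their ends in opposite orders, so they meet. They cannot be lifts of the same simple arc, and their lifted roots differ. So the meeting point projects to a crossing $x$ of two shafts, with distinct roots $p$ and $p'$. Along the path $pxp'$ the polar angle changes by more than $\pi$. Hence $z$ is inside the triangle $pxp'$.

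The path $pxp'$ divides $P$ into two parts, and the part with the convex angle at $x$ contains this triangle. Both light edges continue beyond $x$ into the other part, and never meet the path again. So their tips lie in that other part. The closure of $U_o$ contains these tips and avoids the path, so $z$ lies in the other part too. This contradiction proves~\eqref{eq:back}.

Let $f^*(j)=\max_{i\le j}f(i)$. This is finite, and $f^*(j+12)=f^*(j)+3$. By~\eqref{eq:back}, the three distinct integers $f(j+1),f(j+2),f(j+3)$ are all at least $f^*(j)-1$. Thus $f^*(j+3)\ge f^*(j)+1$ for every $j$. This gives $f^*(j+12)\ge f^*(j)+4$, a contradiction. \hfill$\blacksquare$

\medskip
Every triple that omits $v_i$ is remote from $o_i$. If $v_i$ were not an extreme point of $P$, then by Claim~2 the open set $U_{o_i}\subseteq P$ would miss the interior of every triangle spanned by extreme points of $P$. This is impossible, so all twelve terminals are vertices of $P$. The simple closed curve $Z$ lies in $P$, and therefore visits them in their cyclic order on $P$.

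For each $o\in\mathcal O$, choose $\bar o\in U_o$ on no line through two terminals. Consider a diagonal, and the part of $P$ on the side that corresponds to the side not containing $o$. This part is a union of triangles spanned by triples remote from $o$. By Claim~2, it does not contain $\bar o$. So every $\bar o$ lies on the side of every diagonal prescribed by $o$, contrary to Lemma~\ref{lem:config}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}\label{sub:finish}

Subdivide the heavy edges of $T_2$ where they cross the axis. This does not affect Proposition~\ref{pro:T2}. Given $w\mid W$, we draw with $\mu$-segments a $3$-connected graph $G$ that contains $T_2(w,W)$.

For each light edge $x\to y$, put $y_1,\dots,y_w$ on a very short segment that crosses the edge just before $y$. Replace the edge by the edges $xy_i$ and $y_iy$. Let $H$ consist of the heavy edges and the edges $y_iy$. It contains all $O(w)$ vertices. Each of its edges is uncrossed and lies in one closed half-plane of the axis.

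Enclose the drawing in a large convex quadrilateral with two opposite corners on the axis. Extend $H$ to a Euclidean triangulation of each half of this quadrilateral, adding no vertices other than the four corners. All the edges used are $\mu$-segments. Since $Z$ crosses the axis, the boundary cycle has no chord. So we have a $3$-connected triangulated disk with $O(w)$ edges.

Now treat the edges of $H$ in turn. For a heavy edge insert $W$ new vertices, and for an edge $y_iy$ insert $W/w$. Insert them one at a time, very close to the midpoint of the edge, each in the triangle currently incident with the edge on a fixed side. Join each new vertex to the three corners of its triangle. These insertions preserve $3$-connectivity and create the required $2$-paths.

Let $G$ be the resulting triangulation together with the edges $xy_i$. It is $3$-connected, contains $T_2(w,W)$, and has $O(W)$ edges. By Propositions~\ref{pro:blow} and~\ref{pro:T2}, $\rcr(G)\ge wW$.

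Among the edges added along an edge of $H$, only the one from the first new vertex to the opposite corner can be crossed. Hence only $O(w)$ edges of $G$ are crossed at all, and any two of them cross at most once. A small perturbation makes the drawing pseudolinear. Thus $\pcr(G)\le k_0w^2$ for an absolute constant $k_0\ge1$.

Finally, for $k\ge k_0$ and $m\ge\sqrt k$, take $w=\lfloor\sqrt{k/k_0}\rfloor$, and let $W$ be a multiple of $w$ between $2\sqrt{k_0}\,m$ and $3\sqrt{k_0}\,m$. Then $G$ has $O(m)$ edges, $\pcr(G)\le k$, and $\rcr(G)\ge m\sqrt k$. \qed

\section{Concluding remarks}\label{sec:end}

We have not tried to optimize $k_0$, and our construction makes it large. We do not know the least value of $\pcr$ at which $\rcr$ becomes unbounded, nor the least value at which the two parameters can differ.

Our results are sharp in terms of the number of edges. A graph with $n$ vertices and crossing number $k$ has at most $3n+k$ edges. So for $k=O(n)$, Theorem~\ref{thm:upper} gives $\rcr(G)=O(n\sqrt k)$, and Theorems~\ref{thm:first} and~\ref{thm:second} show that this is sharp in terms of $n$ as well. For larger $k$ we leave open whether $\rcr(G)=O(k+n\sqrt k)$ always holds.

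\begin{thebibliography}{99}

\bibitem{ABR} A.~Arroyo, J.~Bensmail and R.~B.~Richter, Extending drawings of graphs to arrangements of pseudolines, arXiv:1804.09317.

\bibitem{BD} D.~Bienstock and N.~Dean, Bounds for rectilinear crossing numbers, {\em J. Graph Theory} 17 (1993), 333--348.

\bibitem{fary} I.~F\'ary, On straight line representation of planar graphs, {\em Acta Sci. Math. (Szeged)} 11 (1948), 229--233.

\bibitem{HLS} C.~Hern\'andez-V\'elez, J.~Lea\~nos and G.~Salazar, On the pseudolinear crossing number, arXiv:1404.7332.

\bibitem{koebe} P.~Koebe, Kontaktprobleme der konformen Abbildung, {\em Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.} 88 (1936), 141--164.

\bibitem{MTTV} G.~L.~Miller, S.-H.~Teng, W.~Thurston and S.~A.~Vavasis, Separators for sphere-packings and nearest neighbor graphs, {\em J. ACM} 44 (1997), 1--29.

\bibitem{moulton} F.~R.~Moulton, A simple non-Desarguesian plane geometry, {\em Trans. Amer. Math. Soc.} 3 (1902), 192--195.

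\bibitem{ringel} G.~Ringel, Teilungen der Ebene durch Geraden oder topologische Geraden, {\em Math. Z.} 64 (1956), 79--102.

\bibitem{survey} M.~Schaefer, The graph crossing number and its variants: a survey, {\em Electron. J. Combin.}, Dynamic Survey DS21.

\bibitem{SSSV} F.~Shahrokhi, O.~S\'ykora, L.~A.~Sz\'ekely and I.~Vr\v{t}o, The gap between crossing numbers and convex crossing numbers, in {\em Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004.

\bibitem{thomassen} C.~Thomassen, Rectilinear drawings of graphs, {\em J. Graph Theory} 12 (1988), 335--341.

\end{thebibliography}

\end{document}
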